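\documentclass[12pt]{amsart}
\usepackage{amssymb,mathptmx}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\tensor}{\otimes}

\begin{document}

\title[Spherical structures in odd dimension]{Loops around many
  vertices and spherical structures in odd dimension}
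\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove the Etingof--Nikshych--Ostrik conjecture on pivotal
  structures for fusion categories of odd Frobenius--Perron dimension,
  integer or not, and, over $\mathbb{C}$, for all their extensions by
  finite groups: these categories are spherical.  The same argument
  gives a unique ribbon structure on every braided finite tensor
  category of odd dimension.  We place $2^k$ vertices on a circle,
  carry them around it one at a time, and let $k$ grow.  The conjecture
  in full generality remains open.
\end{abstract}

\maketitle

\section{Introduction}
The problem of trivializing the double dual in a semisimple tensor
category goes back to Kaplansky's conjecture that the antipode of a
semisimple Hopf algebra is an involution, proved in characteristic zero
in~\cite{LR}.  Etingof, Nikshych, and Ostrik showed that the
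\emph{fourth} dual is trivial in every fusion category, and conjectured
that so is the second: every fusion category should have a pivotal
structure~\cite[Conjecture~2.8]{ENO}.  A spherical pivotal structure is
what makes the Drinfeld center modular~\cite{Mu}, and it is a standing
assumption in many structural results (see \cite{BNRW,Os}).  The
conjecture was proved in~\cite{ENO} for pseudo-unitary categories, and
hence for their Galois conjugates; this includes all categories of
integer Frobenius--Perron dimension.  Beyond that, we know only of
reformulations (for example,~\cite{Bar}) and of results for special
families of fusion rules.

Here, we prove the conjecture under a parity condition that involves
only the fusion rules.  We call an algebraic integer \emph{odd} if it
lies outside at least one prime ideal above~$2$.  In particular, an
algebraic integer of odd norm is odd.

\begin{theorem}\label{thm:odd}
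  Let $\cC$ be a finite tensor category over an algebraically closed
  field of characteristic different from $2$, and let $\FPdim\cC$ be
  odd.  For every isomorphism of tensor functors
  $\delta:\id\to(-)^{****}$, there is exactly one pivotal structure
  $p:\id\to(-)^{**}$ such that
  \begin{equation}\label{root}
    p_X^{**}\circ p^{}_X=\delta_X .
  \end{equation}
  In particular,
  \begin{enumerate}
  \item[(a)] if $\cC$ is a fusion category, it has exactly one
    spherical structure;
  \item[(b)] if $\cC$ is braided, it has exactly one ribbon structure.
  \end{enumerate}
\end{theorem}

In characteristic zero, $\FPdim\cC$ divides the global dimension
$\dim\cC$ of a fusion category~\cite[Proposition~8.22]{ENO}, and so (a)
also applies whenever $\dim\cC$ is odd.  There, we can moreover allow
any power of $2$ that comes from a grading.  Let $\cC_{\mathrm{ad}}$ be
the fusion subcategory generated by the $X\tensor X^*$ with $X$ simple;
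it is the trivial component of the universal grading of~$\cC$.

\begin{theorem}\label{thm:ext}
  If $\cC$ is a fusion category over $\mathbb{C}$ and
  $\FPdim\cC_{\mathrm{ad}}$ is odd, then $\cC$ has a spherical
  structure.
\end{theorem}

We do not prove the conjecture for the remaining fusion categories.
Without semisimplicity, the parity condition in Theorem~\ref{thm:odd}
cannot be dropped: the Drinfeld double of a Taft algebra of even
dimension has no ribbon element~\cite{KR}.  Ribbon structures of
Drinfeld centers were parameterized by square roots of the Radford
isomorphism in~\cite{KR,Sh-rib}; our theorem asserts that a square root
exists.  For categories with a single simple object, existence and
uniqueness results of this kind were obtained
in~\cite{YWZ}.\footnote{For the double of a Hopf algebra, (b) amounts
  by~\cite{KR} to a statement about the order of the antipode.  That
  case is tied to the classification in dimension $pq$, recently
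  completed in~\cite{ZLY}, and we claim no novelty for it.}

Our construction resembles Semikhatov's treatment of Yetter--Drinfeld modules
over a Nichols algebra~\cite{Se}.  He realizes fusion products on spaces
with several vertices, and recovers the fusion algebra from the
operators that run one module along a loop around another.  Closing the
loop produces a squared antipode, and the operators are multiplicative
once a ribbon map is inserted.  His category also has twice as many
simple objects as required, and the doubling has to be undone.  Our
aim is instead to \emph{construct} the ribbon
or pivotal map.  We deliberately pass to a doubled category $\tC$, where
loops make sense.  It has an extra invertible object $\sigma$, which
records the sign produced by a full turn.  On a space with $2^k$
vertices, moving a single vertex around the loop is a $2^k$th root of
that sign.  This forces
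\begin{equation}\label{main-identity}
  \langle E,\sigma\rangle=0
\end{equation}
for every $2$-adic idempotent $E$ built from projective objects of
$\tC$, where the left-hand side is the coefficient of the projective
cover of~$\sigma$.  In odd dimension, \eqref{main-identity} yields a
character of the Grothendieck ring of $\tC$ that is as large as
possible, and such a character undoes the doubling.

Several ingredients are borrowed.  The doubled category is the
pivotalization of~\cite{ENO}, and the use of the equality case in the
triangle inequality also comes from there.  The operator that moves a
vertex is the one underlying higher Frobenius--Schur
indicators~\cite{KSZ,NS,Sh-ind}.  Identity~\eqref{main-identity} is an
analogue of Osima's theorem that block idempotents of a finite group
vanish on $p$-singular elements~\cite{Na}.  The determinant argument in
Sec.~\ref{sec:ext} imitates the extension of characters from a normal
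subgroup of coprime index~\cite{Is}.

We collect the necessary known facts in Sec.~\ref{sec:double} and show
there how the doubling can be undone.  In Sec.~\ref{sec:loop}, we move
the vertices and derive~\eqref{main-identity}.  Theorem~\ref{thm:odd} is
proved in Sec.~\ref{sec:odd} and Theorem~\ref{thm:ext} in
Sec.~\ref{sec:ext}.  A routine point about fields of definition is left
to Appendix~\ref{app:field}.

\section{The doubled category}\label{sec:double}
The ground field $\Bbbk$ is algebraically closed, of characteristic
different from~$2$.  We follow the conventions of~\cite{EGNO} and
suppress associativity constraints.  The left dual comes with
$\ev_X:X^*\tensor X\to\one$ and $\coev_X:\one\to X\tensor X^*$.

\subsection*{Grothendieck groups}
For a finite tensor category $\cC$, we let $\Gr(\cC)$ be the
Grothendieck ring and $K(\cC)$ the free abelian group on the projective
covers $P_X$ of the simple objects.  The tensor product makes $K(\cC)$ a
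$\Gr(\cC)$ bimodule and a ring, possibly without unit.  In a product of
two projectives, either factor can be replaced by its class in
$\Gr(\cC)$.  The pairing $\langle P,V\rangle=\dim\Hom(P,V)$ of $K(\cC)$
with $\Gr(\cC)$ satisfies
\begin{equation}\label{pairing}
  \langle P_X,Y\rangle=\delta_{X,Y}\quad(X,Y\text{ simple}),\qquad
  \langle PV,\one\rangle=\langle P,V^*\rangle .
\end{equation}

We write $\FP(V)$ for the Frobenius--Perron dimension of an object.  It
is an algebraic integer, preserved by duality and by tensor functors.
The regular element has the property~\cite[Sec.~6.1]{EGNO}
\begin{equation}\label{regular}
  R=\sum_X\FP(X)P_X,\qquad VR=RV=\FP(V)R,
\end{equation}
and $\FPdim\cC=\FP(R)$.  If $\cC$ is faithfully graded by a finite group
$\Gamma$, the homogeneous components of~\eqref{regular} show that
\begin{equation}\label{graded}
  \FPdim\cC=|\Gamma|\,\FPdim\cC_e .
\end{equation}
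By a \emph{character} we mean a unital ring homomorphism
$\chi:\Gr(\cC)\to\mathbb{C}$.  Because $\chi(V)$ is an eigenvalue of
multiplication by $V$, we have
\begin{equation}\label{bound}
  |\chi(V)|\leq\FP(V)\quad\text{for every object $V$.}
\end{equation}

\subsection*{Doubling}
We fix a tensor isomorphism $\delta:\id\to(-)^{****}$.  It automatically
satisfies $\delta_{X^{**}}=\delta_X^{**}$, and hence makes the double
dual into an action of $\mathbb{Z}_2$ on~$\cC$.  Let $\tC$ be the
equivariantization.  Its objects are the pairs
\begin{equation*}
  Y=(X,f),\qquad f:X\xrightarrow{\ \sim\ }X^{**},\qquad
  f^{**}\circ f=\delta_X,
\end{equation*}
and its morphisms are the morphisms in $\cC$ that intertwine the~$f$.
This is a finite tensor category, with the pivotal structure given by
the~$f$.  The object $\sigma=(\one,-\id)$ has dimension $-1$, and
$\sigma Y=Y\sigma=(X,-f)$.

Let $F:\tC\to\cC$ be the forgetful functor.  The two eigenspaces of the
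involution $h\mapsto f'^{-1}\circ h^{**}\circ f$ give
\begin{equation}\label{hom-split}
  \Hom_{\cC}(FY,FY')=\Hom_{\tC}(Y,Y')\oplus\Hom_{\tC}(Y,\sigma Y').
\end{equation}
The two-sided adjoint of $F$ sends $X$ to $X\oplus X^{**}$.  It follows
that over a simple $X\cong X^{**}$ there are two simple objects $Y$ and
$\sigma Y$, with $FP_Y=P_X$.  Over a pair of simple objects
$X\not\cong X^{**}$ there is one, $Y\cong\sigma Y$, with
$FP_Y=P_X\oplus P_{X^{**}}$.  Therefore,
\begin{equation}\label{kernel}
  \ker\bigl(F:K(\tC)\to K(\cC)\bigr)=(1-\sigma)K(\tC),
\end{equation}
and the regular element of $\cC$ is the image of a combination of the
$P_Y$ with the coefficients $\FP(X)$.

A fusion category has a canonical $\delta$, and its spherical structures
are exactly the pivotal structures satisfying~\eqref{root} for
that~$\delta$ (see \cite{ENO-Rad}, \cite[Sec.~7.21]{EGNO}, and
\cite[Sec.~3.5]{DSPS}).  Over $\mathbb{C}$, the corresponding $\tC$ is a
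spherical fusion category of global dimension $2\dim\cC$.

\subsection*{Loop operators}
Let $\cM$ be a modular fusion category over $\mathbb{C}$, with the
dimensions $d_\Lambda$ of simple objects.  Running an object $Z$ along a
loop around a simple object $\Lambda$ multiplies $\id_\Lambda$ by
$\chi_\Lambda(Z)=S_{Z\Lambda}/d_\Lambda$.  The $\chi_\Lambda$ are
pairwise distinct characters, their values are algebraic integers,
$\chi_{\Lambda^*}(Z)=\chi_\Lambda(Z^*)$, and
\begin{equation}\label{verlinde}
  \dim\Hom(\one,Z)=\frac{1}{\dim\cM}\sum_\Lambda
  d_\Lambda^2\,\chi_\Lambda(Z).
\end{equation}
If $\cA$ is a spherical fusion category over $\mathbb{C}$, its center
$Z(\cA)$ is modular, of dimension $(\dim\cA)^2$~\cite{Mu}.  We use the
one-dimensional case of \cite[Theorem~2.13]{Os}: the characters $\chi$
of $\Gr(\cA)$ are in bijection with the simple $\Lambda\in Z(\cA)$ such
that $\dim\Hom_{\cA}(\Lambda,\one)=1$.  Under this bijection,
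\begin{equation}\label{ostrik}
  \chi(Z)=\chi_\Lambda(Z)\ \text{ for }Z\in Z(\cA),\qquad
  \sum_{Y}\chi(Y)\chi(Y^*)=\frac{\dim\cA}{d_\Lambda},
\end{equation}
with the sum over the simple objects of~$\cA$.

\begin{lemma}\label{lem:undouble}
  Let $\chi$ be a character of $\Gr(\tC)$ such that $\chi(\sigma)=-1$
  and
  \begin{equation*}
    |\chi(Y)|=\FP(Y),\qquad|\chi(P_Y)|=\FP(P_Y)
  \end{equation*}
  for all simple $Y$.  Then $\epsilon(Y)=\chi(Y)/\FP(Y)$ defines a
  faithful grading of $\tC$ by a cyclic group of even order $2\ell$.  If
  $\ell$ is odd, then $\cC$ has a pivotal structure
  satisfying~\eqref{root}.
\end{lemma}

\begin{proof}
  If $|\chi(V)|=\FP(V)$, the equality case of the triangle inequality
  gives $\epsilon=\chi(V)/\FP(V)$ on every composition factor of~$V$.
  For $V=P_Y$, this shows that $\epsilon$ is constant on blocks.  For
  $V=Y\tensor Y'$, it shows that $\epsilon$ is multiplicative.  The
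  values of $\epsilon$ thus form a finite subgroup of
  $\mathbb{C}^\times$, which contains $\epsilon(\sigma)=-1$.

  For odd $\ell$, let $\cC_+$ be the sum of the blocks with
  $\epsilon^\ell=1$.  It is a tensor subcategory, and
  $\tC=\cC_+\oplus\sigma\cC_+$.  By~\eqref{hom-split}, $F$ is fully
  faithful on $\cC_+$.  Every $X\in\cC$ is a summand of
  $X\oplus X^{**}$, which lies in $F(\tC)=F(\cC_+)$, and so
  $F:\cC_+\to\cC$ is a tensor equivalence.  It carries the maps $f$ to
  the required pivotal structure.
\end{proof}

\section{Moving a vertex around the loop}\label{sec:loop}

\subsection{}
Given $h:U\tensor V\to\one$, we carry the $V$ line around $h$ to the
other side:
\begin{equation*}
  \rho_{U,V}(h)=\ev_{V^*}\circ(\id_{V^{**}}\tensor h\tensor\id_{V^*})
  \circ(\id_{V^{**}\tensor U}\tensor\coev_V):\ V^{**}\tensor U\to\one .
\end{equation*}
This map has the properties
\begin{align}
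  \rho\bigl(h\circ(\alpha\tensor\beta)\bigr)
  &=\rho(h)\circ(\beta^{**}\tensor\alpha),\label{rho1}\\
  \rho_{W^{**}\tensor U,\,V}\circ\rho_{U\tensor V,\,W}
  &=\rho_{U,\,V\tensor W},\label{rho2}\\
  \rho_{\one,V}(h)&=h^{**}.\label{rho3}
\end{align}
The first and the last follow from the definition of dual morphisms.
The second holds because the evaluation and coevaluation of a tensor
product are the nested ones of the factors.

\subsection{Multivertex spaces}\label{sec:multi}
We fix objects $Y_i=(X_i,f_i)$ of $\tC$, $1\leq i\leq r$.  For a word
$w=w_1\dots w_m$ in the letters $1,\dots,r$, we write
$Y_w=(X_w,f_w)$ for $Y_{w_1}\tensor\dots\tensor Y_{w_m}$.  For
$\mathbf{n}=(n_1,\dots,n_r)$ with $\sum n_i=m\geq1$, we set
\begin{equation*}
  \mathbb{W}_{\mathbf{n}}=\bigoplus_{w}\Hom_{\cC}(X_w,\one),
\end{equation*}
summing over the words in which each $i$ occurs $n_i$ times.  We think
of the $m$ factors as vertices on a circle.  Moving the last vertex
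around the loop to the first position defines an operator on
$\mathbb{W}_{\mathbf{n}}$,
\begin{equation*}
  \Rot h=\rho_{X_{w_1\dots w_{m-1}},\,X_{w_m}}(h)\circ(f_{w_m}\tensor\id).
\end{equation*}
If $w=uv$ and $v$ has length $j$, then \eqref{rho1} and \eqref{rho2}
give, by induction on~$j$,
$\Rot^jh=\rho_{X_u,X_v}(h)\circ(f_v\tensor\id)$.  For $j=m$,
\eqref{rho3} turns this into $\Rot^mh=h^{**}\circ f_w$.  Comparing
with~\eqref{hom-split}, we obtain
\begin{equation}\label{full-turn}
  \ker(\Rot^m+1)=\bigoplus_w\Hom_{\tC}(Y_w,\sigma).
\end{equation}

\subsection{The field of definition}\label{sec:field}
There is a subfield $\mathbb{F}\subset\Bbbk$, finitely generated over
the prime field and \emph{independent of $\mathbf{n}$}, such that every
$\mathbb{W}_{\mathbf{n}}$ has an $\mathbb{F}$-form preserved by $\Rot$
(see Appendix~\ref{app:field}).  Let $D_k$ be the degree over
$\mathbb{F}$ of a primitive $2^{k+1}$th root of unity.  It is a power
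of~$2$, because the Galois group embeds in
$(\mathbb{Z}/2^{k+1})^\times$, and $D_k$ divides $D_{k+1}$.  Moreover,
$D_k\to\infty$.  Indeed, the degree can be computed over the algebraic
closure of the prime field in $\mathbb{F}$, which is a number field or a
finite field.

Suppose that an operator on a finite-dimensional $\mathbb{F}$-vector
space has only eigenvalues of order $2^j$ with $j>k$.  Then every
irreducible factor of its characteristic polynomial has degree divisible
by $D_k$, and hence so has the dimension of the space.  For $m=2^k$,
this applies to $\Rot$ on~\eqref{full-turn}, with the result
\begin{equation}\label{divisible}
  \sum_w\dim\Hom_{\tC}(Y_w,\sigma)\equiv0\pmod{D_k}
\end{equation}
for each $\mathbf{n}$ with $\sum n_i=2^k$.

From now on, $\cO$ is the completion of the ring of integers of a number
field at a prime above~$2$.

\begin{prop}\label{prop:vanish}
  Every idempotent $E\in K(\tC)\tensor\cO$ satisfies
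  $\langle E,\sigma\rangle=0$.
\end{prop}

\begin{proof}
  We take the $Y_i$ to be the indecomposable projective objects of $\tC$
  and write $E=\sum a_iY_i$ with $a_i\in\cO$.  For $m=2^k$,
  \begin{equation*}
    \langle E,\sigma\rangle=\langle E^m,\sigma\rangle
    =\sum_{\mathbf{n}}a_1^{n_1}\dots a_r^{n_r}
    \sum_w\dim\Hom_{\tC}(Y_w,\sigma).
  \end{equation*}
  By~\eqref{divisible}, this belongs to $D_k\cO$ for every $k$, and
  $\bigcap_kD_k\cO=0$.
\end{proof}

\subsection{The same with a ribbon map}\label{sec:ribbon-version}
In Sec.~\ref{sec:ext}, we need a variant.  Let $\cM$ be a ribbon fusion
category over $\mathbb{C}$, with braiding $c$, twist $\theta$, and
simple objects $X_1,\dots,X_r$.  For a simple $Y$, we move a vertex
around $Y$ on the space $\bigoplus_w\Hom(X_w,Y)$:
\begin{equation*}
  \Rot'h=h\circ c_{X_{w_m},\,X_{w_1\dots w_{m-1}}}\circ
  (\theta_{X_{w_m}}\tensor\id).
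\end{equation*}
The hexagon axioms and the identity
$\theta_{V\tensor W}=c_{W,V}c_{V,W}(\theta_V\tensor\theta_W)$ give
$\Rot'^jh=h\circ c_{X_v,X_u}\circ(\theta_{X_v}\tensor\id)$ for $w=uv$
with $v$ of length~$j$.  Hence $\Rot'^m=\theta_Y$, a root of unity by
Vafa's theorem.

Suppose that $\theta_Y$ has even order, and let $m=2^k$.  We may assume
that $\theta_Y\in\mathbb{F}$.  The odd-order part of $\theta_Y$ has an
$m$th root among its own powers.  After division by that root, $\Rot'$
has only eigenvalues of order $2^j$ with $j>k$.  The proof of
Proposition~\ref{prop:vanish} then shows that $Y$ has coefficient zero
in every idempotent of $\Gr(\cM)\tensor\cO$.  If $\FPdim\cM$ is odd,
then $R/\FPdim\cM$ is such an idempotent for a suitable $\cO$, and none
of its coefficients vanishes.  We conclude that \emph{if $\FPdim\cM$ is
  odd, the twist of every simple object has odd order}.

\section{Odd dimension}\label{sec:odd}
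We now prove Theorem~\ref{thm:odd}.  Let $\Delta=\FPdim\cC$.  We choose
a number field $\mathbb{K}\subset\mathbb{R}$ containing the
Frobenius--Perron dimensions of all objects.  Since $\Delta$ is odd, we
can take $\cO$ to be the completion of its ring of integers at a prime
above $2$ where $\Delta$ is a unit.  We abbreviate
$K=K(\tC)\tensor\cO$ and $G=\Gr(\tC)\tensor\cO$.

\subsection{Lifting the regular element}
By~\eqref{regular}, $e=R/\Delta$ is an idempotent in $K(\cC)\tensor\cO$.
As noted after~\eqref{kernel}, $e=F(x)$ for some $x\in K$.  Then
$y=x^2-x$ belongs to the ideal $J=(1-\sigma)K$.  This ideal is
topologically nilpotent, because $(1-\sigma)^2=2(1-\sigma)$ implies
$J^2\subset2J$.  The substitution $x\mapsto3x^2-2x^3$ changes $x$ by
$(1-2x)y$ and replaces $y$ with $y^2(4y-3)$.  Its iterates therefore
converge to an idempotent
\begin{equation*}
  E\in K,\qquad F(E)=e .
\end{equation*}
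By~\eqref{hom-split},
$\langle E,\one\rangle+\langle E,\sigma\rangle=\langle e,\one\rangle
=1/\Delta$.  Proposition~\ref{prop:vanish} separates the two terms:
\begin{equation}\label{two-values}
  \langle E,\one\rangle=\frac1\Delta,\qquad\langle E,\sigma\rangle=0 .
\end{equation}

\subsection{A character}
For $Y\in G$, \eqref{regular} shows that $EY-\FP(Y)E$ is annihilated by
$F$, and hence lies in $(1-\sigma)K$.  Multiplying by $E$ on the left
and using $EK\subset EG$, we find
\begin{equation*}
  EG=\cO E+(1-\sigma)EG .
\end{equation*}
The ring $\cO[\sigma]$ with $\sigma^2=1$ is local, and $1-\sigma$ lies
in its maximal ideal.  By Nakayama's lemma, $EG=\cO E+\cO\,\sigma E$.
The elements $E$ and $\sigma E$ are linearly independent
by~\eqref{two-values}.  Hence,
\begin{equation}\label{EY}
  EY=\bigl(a(Y)+b(Y)\sigma\bigr)E
\end{equation}
defines a ring homomorphism $Y\mapsto a(Y)+b(Y)\sigma$ from $G$ to
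$\cO[\sigma]$.  Applying $F$ gives $a+b=\FP$.  The other combination,
\begin{equation*}
  \chi=a-b,
\end{equation*}
is a ring homomorphism $G\to\cO$ with $\chi(\sigma)=-1$.

\subsection{Its size}
We pair~\eqref{EY} with $\one$.  By \eqref{pairing}
and~\eqref{two-values}, $\langle E,Y^*\rangle=a(Y)/\Delta$, which
determines all the coefficients of $E$:
\begin{equation}\label{E-explicit}
  E=\frac1{2\Delta}\sum_{Y}\bigl(\FP(Y)+\chi(Y)\bigr)P_{Y^*},
\end{equation}
where $Y$ ranges over the simple objects of~$\tC$.  Because $E^2=E$, the
class of $E$ in $G$ has $a=1$ and $b=0$, and so both $\chi$ and $\FP$
take the value $1$ on it.  We apply each of them to~\eqref{E-explicit}.
The mixed sums $\sum\FP(Y)\chi(P_{Y^*})$ and $\sum\chi(Y)\FP(P_{Y^*})$
vanish, since they change sign under $Y\mapsto\sigma Y$.  What remains
is
\begin{equation}\label{equality}
  \sum_Y\chi(Y)\chi(P_{Y^*})=2\Delta=\sum_Y\FP(Y)\FP(P_{Y^*}).
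\end{equation}
In particular, $\FPdim\tC=2\Delta$.

The values of $\chi$ on $\Gr(\tC)$ are algebraic integers, and generate
a finite extension of $\mathbb{K}$ inside the fraction field of~$\cO$.
We embed this extension in $\mathbb{C}$ over $\mathbb{K}$.  Then $\chi$
becomes a complex character, and \eqref{equality} continues to hold.
By~\eqref{bound}, each term on its left is bounded in absolute value by
the corresponding positive term on the right.  Hence,
$|\chi(Y)|=\FP(Y)$ and $|\chi(P_Y)|=\FP(P_Y)$ for all simple~$Y$.

\subsection{Proof of~\eqref{root}}
Lemma~\ref{lem:undouble} now gives a faithful grading of $\tC$ by a
group of order $2\ell$.  By~\eqref{graded}, $2\Delta$ is $2\ell$ times
an algebraic integer.  Therefore $\ell$ is odd, and the lemma gives a
pivotal structure $p$ satisfying~\eqref{root}.

Any other solution is $p\circ\gamma$, where $\gamma$ is a tensor
automorphism of the identity functor with $\gamma^2=\id$.  If
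$\gamma\neq\id$, its eigenspaces define a faithful $\mathbb{Z}_2$
grading of $\cC$, which contradicts~\eqref{graded}.  Thus $p$ is unique.

\subsection{Spherical and ribbon structures}
Statement (a) follows by taking the canonical $\delta$ of a fusion
category.  For (b), let $u_X:X\to X^{**}$ be the Drinfeld isomorphism.
We recall from \cite[Secs.~8.9 and~8.10]{EGNO} that
\begin{equation*}
  \delta_X=(u_{X^*}^*)^{-1}\circ u^{}_X
\end{equation*}
is a tensor isomorphism $\id\to(-)^{****}$, and that
$p\mapsto\theta=u^{-1}\circ p$ is a bijection between pivotal structures
and twists.  Using $p_{X^*}=(p_X^*)^{-1}$ and the naturality of $p$, we
have
\begin{equation*}
  (\theta_{X^*})^*=(p_X^{**})^{-1}\circ(u_{X^*}^*)^{-1},\qquad
  \theta_X^{**}=p^{}_X\circ u_X^{-1}.
\end{equation*}
The ribbon condition $\theta_{X^*}=\theta_X^*$ is therefore equivalent
to~\eqref{root}.  This completes the proof of
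Theorem~\ref{thm:odd}.\qed

\section{Extensions by finite groups}\label{sec:ext}
We turn to Theorem~\ref{thm:ext}.  Let $\cC$ be a fusion category over
$\mathbb{C}$, faithfully graded by a finite group $\Gamma$, whose
trivial component $\cD$ has odd Frobenius--Perron dimension.  We form
$\tC$ with the canonical~$\delta$.  This time, the character required in
Lemma~\ref{lem:undouble} is obtained from a loop operator.

\subsection{}\label{sec:unit}
Theorem~\ref{thm:odd} gives a spherical structure $p$ on $\cD$, and
$X\mapsto(X,p_X)$ identifies $\cD$ with a full pivotal subcategory
of~$\tC$.  The center $\cZ=Z(\cD)$ is modular, and
$\FPdim\cZ=(\FPdim\cD)^2$ is odd.  By~\ref{sec:ribbon-version}, the
twist of $\cZ$ has odd order.  The Cauchy theorem of
\cite[Theorem~3.9]{BNRW} states that $\dim\cD$ and the order of this
twist have the same prime ideal divisors.  Hence,
$\dim\cZ=(\dim\cD)^2$ is a unit at every prime above~$2$.

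Let $\lambda\in\cZ$ be the simple object that corresponds to the
character $\FP$ of $\Gr(\cD)$.  By~\eqref{ostrik},
\begin{equation}\label{lambda}
  \chi_\lambda=\FP,\qquad\dim\Hom_{\cD}(\lambda,\one)=1,\qquad
  d_\lambda=\frac{\dim\cD}{\FPdim\cD}.
\end{equation}
The first of these conditions determines $\lambda$, and therefore
$\lambda\cong\lambda^*$.  A braided autoequivalence of $\cZ$ preserves
the ribbon structure, which is unique by Theorem~\ref{thm:odd}.  It thus
preserves the $S$-matrix and fixes $\lambda$ up to isomorphism.

\begin{lemma}\label{lem:odd-space}
  There is an odd $m$ such that $W=\Hom_{\cZ}(\one,\lambda^{\tensor m})$
  has odd dimension.
\end{lemma}

\begin{proof}
  By~\eqref{verlinde}, the dimension of
  $\Hom_{\cZ}(\one,\lambda^{\tensor m})$ is
  \begin{equation*}
    N_m=\frac1{\dim\cZ}\sum_\mu d_\mu^2\,\chi_\mu(\lambda)^m .
  \end{equation*}
  We take a number field containing all the $d_\mu$ and
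  $\chi_\mu(\lambda)$, and reduce modulo a prime above $2$, as
  \ref{sec:unit} allows.  The residue field has an even number $q$ of
  elements, each of which satisfies $t^{q+1}=t^2$.  Hence,
  $N_{q+1}\equiv N_2\pmod2$.  Finally, $N_2=1$ because $\lambda$ is
  self-dual.
\end{proof}

\subsection{Extending the half-braiding}
By \cite[Theorem~3.5]{GNN}, $\Gamma$ acts on $\cZ$ by braided
autoequivalences, and the equivariantization $\cZ^\Gamma$ is the tensor
subcategory of $Z(\cC)$ formed by the objects whose underlying object
lies in~$\cD$.  Forgetting the equivariant structure amounts to
restricting the half-braiding from $\cC$ to~$\cD$.  We show that
$\lambda$ has an equivariant structure that keeps it self-dual.

We fix a nonzero morphism $\beta:\lambda\tensor\lambda\to\one$ in $\cZ$.
Let $\widehat\Gamma$ be the set of pairs $(g,t)$, where $g\in\Gamma$ and
$t:g(\lambda)\to\lambda$ is an isomorphism such that
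\begin{equation*}
  \beta\circ(t\tensor t)=g(\beta)
\end{equation*}
(we suppress the structure maps of the action).  For each $g$, there are
exactly two such $t$, differing by a sign.  With the product
$(g,t)(g',t')=(gg',t\circ g(t'))$, this is a central extension of
$\Gamma$ by $\{\pm1\}$.

The group $\widehat\Gamma$ acts on the space $W$ of
Lemma~\ref{lem:odd-space} by $w\mapsto t^{\tensor m}\circ g(w)$.  It
preserves the bilinear form obtained by contracting $w\tensor w'$ with
$m$ nested copies of $\beta$, and this form is nondegenerate by
semisimplicity.  The determinant on $W$ is therefore a homomorphism
$\widehat\Gamma\to\{\pm1\}$.  Its value on the central element $-1$ is
$(-1)^{m\dim W}=-1$, and so its kernel maps isomorphically
onto~$\Gamma$.  That kernel is an equivariant structure on $\lambda$ for
which $\beta$ is equivariant.  We have thus extended $\lambda$ to a
\emph{self-dual} simple object $\Lambda\in Z(\cC)$.

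\subsection{Passing to the doubled category}
Any isomorphism $\Lambda\to\Lambda^{**}$ in $Z(\cC)$ is also a morphism
$\lambda\to\lambda^{**}$ in $\cZ$, and is hence proportional
to~$p_\lambda$.  Thus $p_\lambda$ is a morphism in $Z(\cC)$.  The
half-braiding $\gamma_X:X\tensor\lambda\to\lambda\tensor X$ of $\Lambda$
is natural in $X$, and it follows that
\begin{equation*}
  \gamma_X^{**}\circ(f\tensor p_\lambda)
  =(p_\lambda\tensor f)\circ\gamma^{}_X
  \quad\text{for all }(X,f)\in\tC .
\end{equation*}
In other words, $\gamma$ makes $(\lambda,p_\lambda)$ into an object
$\widetilde\Lambda$ of $Z(\tC)$.  It is simple and self-dual, has
dimension $d_\lambda$, and satisfies
$\dim\Hom_{\tC}(\widetilde\Lambda,\one)=1$ by~\eqref{lambda}.

\subsection{Proof of Theorem~\ref{thm:ext}}
Let $\chi$ be the character of $\Gr(\tC)$ that corresponds to
$\widetilde\Lambda$.  The object $\sigma$, with the identity
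half-braiding, belongs to $Z(\tC)$ and has trivial monodromy with
$\widetilde\Lambda$.  A loop of $\sigma$ around $\widetilde\Lambda$
therefore gives just the dimension of $\sigma$, and so
$\chi(\sigma)=-1$.  The global dimension, like $\FPdim$, is multiplied
by $|\Gamma|$ in passing from $\cD$ to $\cC$.  Hence, \eqref{ostrik}
and~\eqref{lambda} give
\begin{equation*}
  \sum_Y\chi(Y)\chi(Y^*)=\frac{2|\Gamma|\dim\cD}{d_\lambda}
  =2|\Gamma|\FPdim\cD=\sum_Y\FP(Y)^2 .
\end{equation*}
By~\eqref{bound}, $|\chi(Y)|=\FP(Y)$ for all simple $Y$, and
Lemma~\ref{lem:undouble} gives a grading $\epsilon$ of~$\tC$.

The character $Y\mapsto\chi(Y^*)$ corresponds to
$\widetilde\Lambda^*\cong\widetilde\Lambda$, and therefore equals
$\chi$.  This means that $\epsilon(Y)^{-1}=\epsilon(Y^*)=\epsilon(Y)$,
and so $\ell=1$.  By Lemma~\ref{lem:undouble}, $\cC$ has a pivotal
structure satisfying~\eqref{root}, which is spherical.  Taking
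$\cD=\cC_{\mathrm{ad}}$ proves the theorem.\qed

\section{Conclusion}
A complex fusion category without a spherical structure, if one exists,
must have $\FPdim\cC_{\mathrm{ad}}$ divisible by every prime above~$2$.
Proposition~\ref{prop:vanish} holds with no condition on the dimension,
and imposes one identity for each $2$-adic idempotent.  Oddness was used
to make $R/\FPdim\cC$ one of these idempotents, so that a single
identity could determine the size of a character.  In even dimension,
the Frobenius--Perron character shares its block with other
representations, and we do not know how to separate them.  The doubles
of Taft algebras show that semisimplicity would have to be used at that
point in an essential way.  Characteristic $2$ is also left open: the
full turn is then unipotent, and eigenvalues do not detect it.

\appendix
\section{A finitely generated field of definition}\label{app:field}
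We justify the first sentence of~\ref{sec:field}.  As a linear category,
$\cC$ is the category of finite-dimensional modules over a
finite-dimensional algebra~$A$.  The tensor product is right exact in
each variable, and hence has the form
\begin{equation*}
  U\tensor V=T\tensor_{A\tensor_\Bbbk A}(U\tensor_\Bbbk V)
\end{equation*}
for a finite-dimensional $(A,A\tensor_\Bbbk A)$ bimodule~$T$.  Natural
transformations between functors that are right exact in each variable
are determined by their values on copies of~$A$.  The associativity and
unit constraints are therefore given by three isomorphisms of
finite-dimensional bimodules.  Apart from these, the definition of
$\Rot$ uses only the finitely many morphisms
\begin{equation*}
  \coev_{X_i}:\one\to X_i\tensor X_i^*,\qquad
  \ev_{X_i^*}\circ(f_i\tensor\id):X_i\tensor X_i^*\to\one .
\end{equation*}

We choose bases in $A$, $T$, $\one$, the $X_i$, and the $X_i^*$, and
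take the subfield of $\Bbbk$ generated by their structure constants.
All iterated tensor products of these objects then have forms over that
subfield.  We adjoin the finitely many matrix entries of the constraints
and of the above morphisms, and call the result~$\mathbb{F}$.  Both
$\Hom$ and $\tensor$ commute with extension of scalars.  Hence, every
$\Hom_{\cC}(X_w,\one)$ has an $\mathbb{F}$-form, and $\Rot$, being a
composition of maps defined over $\mathbb{F}$, preserves these forms.
For $\Rot'$ in~\ref{sec:ribbon-version}, we adjoin the entries of the
$c_{X_i,X_j}$ and $\theta_{X_i}$ as well; the other braidings that occur
are expressed through them by the hexagon axioms.

\end{document}
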